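\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\CC{{\cal C}}
\def\DD{{\cal D}}
\def\RR{{\cal R}}
\def\E{{\sf E}}
\def\eps{\varepsilon}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\begin{center}
{\Large\bf Minimum degree and the topological\\[2mm] Colin de Verdi\`ere number}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\tableofcontents

\begin{abstract}
The parameter $\sigma$ of van der Holst and Pendavingh continues the
sequence of outerplanar, planar and linklessly embeddable graphs to
all dimensions. We prove that every graph $G$ has a node of degree at
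most $(1+o(1))\sigma(G)$. The coefficient $1$ is best possible. Thus
Colin de Verdi\`ere's coloring conjecture, which is false for his
spectral parameter, holds asymptotically for the topological one, and
a greedy algorithm finds the coloring. The proof has two parts. We
show that every graph with minimum degree $d$ has a minor on $O(d)$
nodes whose treewidth remains nearly $d$ when a small fraction of its
edges is deleted, and we turn such a minor into a space of vectors
that obstructs embedding.
\end{abstract}

\section{Introduction}

A planar graph has a node of degree at most $5$. We ask what becomes
of this fact when planarity is replaced by its analogues in higher
dimensions, and we determine the answer asymptotically. All graphs
are finite, simple and nonempty.

\medskip

{\bf Spectral and topological parameters.} The Colin de Verdi\`ere
number $\mu(G)$ is the largest corank of a symmetric matrix that is
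negative on the edges of $G$, vanishes on the nonedges, has exactly
one negative eigenvalue, and has the Strong Arnold Property
\cite{CdV}. In small corank, the nullspace of such a matrix reflects
the topology of $G$. Lov\'asz and Schrijver use it to construct
outerplanar embeddings \cite{LS17} and to obstruct linkless
embeddings \cite{LS98}, and in \cite{LS17} they ask how far such
connections extend to higher dimensions.

On the topological side, the extension was found by van der Holst and
Pendavingh \cite{HP}. Their parameter $\sigma(G)$ is the least $k$ for
which every cell complex with $1$-skeleton $G$ has an ``even'' map
into $\R^k$ (see Section \ref{SEC:EVEN}). They proved that $\sigma$ is
minor-monotone, that $\sigma(K_n)=n-1$, and that
\begin{quote}
$\sigma(G)\le1$ $\Leftrightarrow$ $G$ is a subgraph of a path,\\
$\sigma(G)\le2$ $\Leftrightarrow$ $G$ is outerplanar,\\
$\sigma(G)\le3$ $\Leftrightarrow$ $G$ is planar,\\
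$\sigma(G)\le4$ $\Leftrightarrow$ $G$ is linklessly embeddable.
\end{quote}
If $G$ has an edge, then adding a node adjacent to all others raises
$\sigma$ by exactly one. Kalu\v{z}a and Tancer \cite{KT} proved that
$\mu(G)\le\sigma(G)$, and that the gap can be large.

Colin de Verdi\`ere conjectured that $\chi(G)\le\mu(G)+1$. This is true
for $\mu(G)\le4$, where the two parameters agree, but it has recently
been disproved in general \cite{OAI2}, as has Hadwiger's conjecture
\cite{OAI1}. This leaves open whether topology controls coloring
better than spectra and clique minors do.

\medskip

{\bf Minimum degree.} Our main result is that $\sigma$ controls even
the degrees.

\begin{theorem}\label{THM:MAIN}
For every $\eps>0$ there is a $k_0$ such that for $k\ge k_0$, every
graph $G$ with $\sigma(G)\le k$ has a node of degree at most
$(1+\eps)k$.
\end{theorem}

Complete graphs show that the coefficient is best possible. Unlike the
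planar case, the theorem cannot be proved by counting edges: the join
of $K_{k-1}$ and a long path has $\sigma=k$ and average degree close to
$2k$. It also has no analogue for clique minors, since by the results
of Kostochka \cite{Ko} and Thomason \cite{Th}, the largest minimum
degree of a graph without a $K_{k+2}$-minor is of order
$k\sqrt{\log k}$. The resulting bound $O(k\sqrt{\log k})$ is the best
one for Theorem \ref{THM:MAIN} that we know of in the literature.

The theorem applies to every minor of $G$, which gives the following.

\begin{corollary}\label{COR:MAIN}
If $\sigma(G)\le k$ and $k\ge k_0(\eps)$, then

{\rm(a)} the connectivity and the degeneracy of $G$ are at most
$(1+\eps)k$;

{\rm(b)} the chromatic, list chromatic and correspondence chromatic
numbers of $G$ are at most $(1+\eps)k+1$;

{\rm(c)} the chromatic polynomial of $G$ has no real root larger than
$(1+\eps)k$.
\end{corollary}

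Here (b) follows by greedy coloring. Part (c) follows from a theorem
of Woodall \cite{Wo} and Thomassen \cite{Ts}: if every minor of $G$ has
a node of degree at most $d$, then the chromatic polynomial is positive
on $(d,\infty)$. All three bounds are asymptotically attained by
$K_{k+1}$. For comparison, the recent linear bounds in Hadwiger's
problem \cite{NS,OAI3} bound the chromatic and list chromatic numbers
by $C(k+1)$ for an absolute constant $C>1$.

\medskip

{\bf Treewidth.} Minimum degree $d$ forces treewidth $\tw(G)\ge d$, but
treewidth does not force $\sigma$ to be large, as planar grids show.
We prove that for dense graphs it almost does.

\begin{theorem}\label{THM:DENSE}
For every $\gamma>0$ there is an $n_0$ such that every graph $H$ on
$n\ge n_0$ nodes has a set $F$ of at most $\gamma n^2$ edges with
$\tw(H-F)\le\sigma(H)+\gamma n$.
\end{theorem}

The larger part of the paper is a reduction to the dense case. It is
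purely combinatorial, and may be of use for other minor-monotone
parameters.

\begin{theorem}\label{THM:MINOR}
For every $0<\eps<1/100$ there are $K$ and $d_0$ such that every graph
with minimum degree $d\ge d_0$ has a minor $H$ on at most $Kd$ nodes
with the following property: $\tw(H-F)\ge(1-20\eps)d$ for every set $F$
of at most $\eps^4d^2$ edges.
\end{theorem}

Such a minor cannot be found locally. In the $(d/2)$-th power of a long
cycle, every subgraph on $Kd$ nodes has treewidth at most $d/2$, and
the missing half has to come from paths running around the cycle.

\medskip

{\bf Related methods.} Small dense minors in graphs of given {\it
average} degree go back to Mader \cite{Ma}; see also \cite{HNW}.
Section \ref{SEC:SPARSE} belongs to the density increment method of
Norin, Postle and Song \cite{NPS}. The closest earlier use of that
method is by Norin and Turcotte \cite{NT}, who extract small pieces
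from a graph of given minimum degree in order to force sparse
bipartite minors. Theorem \ref{THM:MAIN} can also be viewed as a
topological counterpart of the theorem of Lov\'asz, Saks and Schrijver
\cite{LSS} on orthogonal representations of highly connected graphs.

\section{Subspaces and even maps}

\subsection{Positive supports}\label{SEC:EVEN}

Two cells of a finite CW-complex $\CC$ are {\it nonadjacent} if the
smallest subcomplexes containing them are disjoint. A continuous map
$f:~\CC\to\R^k$ is {\it even} if any two nonadjacent cells have
disjoint images when their dimensions add up to less than $k$, and have
an even intersection number when their dimensions add up to $k$. (The
intersection number is the degree of the map $(p,q)\mapsto f(p)-f(q)$
from the boundary of the product cell to $\R^k\setminus\{0\}$.) Then
$\sigma(G)$ is the least $k$ such that every $\CC$ with $1$-skeleton $G$
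has an even map into $\R^k$.

For $x\in\R^V$, let $\supp_+(x)$ and $\supp_-(x)$ be the sets of nodes
where $x$ is positive and negative, respectively. We write $x\preceq y$
if $\supp_+(x)\subseteq\supp_+(y)$ and $\supp_-(x)\subseteq\supp_-(y)$.
In \cite{LS98} and \cite{HP}, embeddings are obstructed by subspaces
whose vectors have connected positive supports. The same argument
needs only a consistent choice of one connected piece.

\begin{lemma}\label{LEM:BORSUK}
Let $G=(V,E)$ be a graph and let $L\subseteq\R^V$ be a subspace. Suppose
that to every nonzero $x\in L$ we can assign a nonempty set
$A(x)\subseteq\supp_+(x)$ inducing a connected subgraph, so that
$x\preceq y$ implies $A(x)\subseteq A(y)$. Then $\sigma(G)\ge\dim L$.
\end{lemma}

\begin{proof}
Suppose that $k=\sigma(G)<\dim L$. Then $G$ has at least two nodes, and
so $k\ge1$. Consider the polytope $\Pi=\{x\in L:~\|x\|_1\le1\}$. On the
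relative interior of a proper face $\tau$, the signs of the coordinates
are constant, so $A(x)$ has a constant value $A(\tau)$ there. Moreover,
$\tau'\subseteq\tau$ implies $A(\tau')\subseteq A(\tau)$.

We construct a complex $\CC$ with $1$-skeleton $G$ together with a map
$\phi:~\partial\Pi\to\CC$. Map each vertex $\tau$ of $\Pi$ to a node in
$A(\tau)$, and each edge $\tau$ to a path in $G[A(\tau)]$. For each
further proper face $\tau$, in order of increasing dimension, attach a
new cell along $\phi|_{\partial\tau}$ and map $\tau$ onto it. Then
$\phi(\tau)$ lies in a subcomplex all of whose nodes are in $A(\tau)$.

Let $\DD\subseteq\CC\times\CC$ consist of the products of nonadjacent
cells, with the free involution that exchanges the factors. Since
$A(x)\cap A(-x)=\emptyset$, the map $x\mapsto(\phi(x),\phi(-x))$ is an
equivariant map from $\partial\Pi$ to $\DD$. Restrict it to a centrally
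symmetric $k$-sphere. By equivariant cellular approximation, we get an
equivariant map $\psi$ of $S^k$ into the $k$-skeleton of $\DD$ that
sends the equator $S^{k-1}$ into the $(k-1)$-skeleton.

Let $f:~\CC\to\R^k$ be even, and put $g(p,q)=f(p)-f(q)$. Then $g$ has no
zero on the $(k-1)$-skeleton of $\DD$. By Borsuk's theorem, the odd map
$g\psi$ sends the equator to the nonzero class of
$\widetilde H_{k-1}(\R^k\setminus\{0\};\Z_2)$. On the other hand, $\psi$
sends the equator to a sum of boundaries of $k$-cells, and by evenness
$g$ sends each of these to the zero class. This is a contradiction.
\end{proof}

\subsection{Dense graphs}

The consistent choice will come from the following theorem of Seymour
and Thomas \cite{ST}. If a graph $R$ has treewidth $w$, then to every
set $Z$ of at most $w$ nodes one can assign a component $\beta(Z)$ of
$R-Z$, so that $Z'\subseteq Z$ implies $\beta(Z)\subseteq\beta(Z')$. If
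$|Z|<w$, then $\beta(Z)$ has at least two nodes, since for
$i\in\beta(Z)$ it contains $\beta(Z\cup\{i\})$.

\begin{proof}[Proof of Theorem \ref{THM:DENSE}]
We may assume that $\gamma<1$. Put $\rho=\gamma/8$. Szemer\'edi's
Regularity Lemma \cite{Sz} gives a partition $V_0,V_1,\dots,V_t$ of
$V(H)$ with $1/\rho\le t\le t_0(\rho)$, $|V_0|\le\rho n$ and
$|V_1|=\dots=|V_t|=m$, in which all but $\rho t^2$ pairs are
$\rho$-regular. Let $R$ be the graph on $\{1,\dots,t\}$ whose edges are
the regular pairs of density more than $\rho$, and let
$p=\lceil\rho m\rceil$. For every edge $ij$ of $R$,
\begin{equation}\label{EQ:JOINED}
\text{there is an edge between any $p$ nodes of $V_i$ and any $p$ nodes
of $V_j$.}
\end{equation}
Let $F$ consist of the edges of $H$ that do not lie in one of these
pairs. Then $|F|\le3\rho n^2$ and $\tw(H-F)\le(w+1)m$, where $w=\tw(R)$.
Put $m'=m-6p-1$, which is positive for large $n$. It suffices to prove
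that $\sigma(H)\ge wm'$, because then
\[
(w+1)m\le\sigma(H)+t(6p+1)+m\le\sigma(H)+7\rho n+7t_0\le\sigma(H)+\gamma n.
\]
We may assume that $w\ge1$.

Number the nodes of $V_i$ from $1$ to $m$, and let $L_i$ be the
$m'$-dimensional space of those $x\in\R^{V_i}$ with $\sum_jx_jq(j)=0$
for all polynomials $q$ of degree at most $6p$. Every nonzero $x\in L_i$
has more than $3p$ positive entries. Indeed, $x$ has a negative entry
(take $q=1$), so $\sum_jx_jq(j)<0$ for
$q(z)=\prod_{j\in\supp_+(x)}(z-j)^2$.

Let $L$ be a generic subspace of dimension $wm'$ in
$L_1\oplus\dots\oplus L_t$, with all vectors extended by zero to $V_0$.
Vanishing on $w$ given classes is a condition of codimension $wm'$. So
for every nonzero $x\in L$, the set $Z(x)=\{i\ge1:~x|_{V_i}=0\}$ has
fewer than $w$ elements. Write $P_i=\supp_+(x)\cap V_i$.

We claim that some component $A(x)$ of $H[\supp_+(x)]$ misses fewer than
$p$ nodes of $P_i$ for every $i\in\beta(Z(x))$. Let $ij$ be an edge of
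$\beta(Z(x))$. If every component had fewer than $p$ nodes in $P_i$, we
could divide the components into two groups, each with at least $p$
nodes in $P_i$. One group has at least $p$ nodes in $P_j$, contradicting
\eqref{EQ:JOINED}. So some component has at least $p$ nodes in $P_i$. By
\eqref{EQ:JOINED}, it misses fewer than $p$ nodes of $P_j$, and then
also of $P_i$. As $|P_i|>3p$, edges with a common end yield the same
component. Since $\beta(Z(x))$ is connected and has an edge, the claim
follows.

If $x\preceq y$, then $\beta(Z(x))\subseteq\beta(Z(y))$. For
$i\in\beta(Z(x))$, the set $A(x)$ has more than $2p$ nodes in
$\supp_+(y)\cap V_i$, and so it meets $A(y)$. Hence $A(x)\subseteq A(y)$,
and Lemma \ref{LEM:BORSUK} applies.
\end{proof}

\section{Graphs without dense minors}\label{SEC:SPARSE}

Call a graph {\it $\Delta$-sparse} if each of its minors has at most
$\Delta$ times as many edges as nodes. We show that such a graph has a
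piece of size $O(\Delta)$ that is only weakly attached to the rest.

\subsection{Bounded degrees}

\begin{lemma}\label{LEM:BOUNDED}
For every $0<\alpha<1$ there is a $K_0=K_0(\alpha)$ such that the
following holds for all large $\Delta$. Every $\Delta$-sparse graph with
maximum degree at most $\Delta$ has a nonempty set $Q$ of at most
$K_0\Delta$ nodes that is left by at most $\alpha\Delta|Q|$ edges.
\end{lemma}

\begin{proof}
Put $\varphi=\alpha^2/4$. Choose positive integers $h$ and $b$ with
$(1-\varphi)^h\le1/(2b^2)$ and $\alpha^2b>512(h+1)^2$, and let
$K_0=4b^2$. Consider a counterexample, with $n$ nodes, adjacency matrix
$A$ and Laplacian $\Lambda$. Then $n>K_0\Delta$, and all degrees exceed
$\alpha\Delta$. The matrix $P=I-\Lambda/(2\Delta)$ is symmetric and
stochastic, with eigenvalues in $[0,1]$.

We start with a standard estimate for the random walk $P$, in the
spirit of \cite{LSi}. Let $f\ge0$ be a vector with sum at most $\Delta$,
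and let $g=\max(f-1/K_0,0)$. The support of $g$ has at most $K_0\Delta$
nodes. Summing over the level sets of $g^2$ and using the
Cauchy--Schwarz inequality, we get
\[
\alpha\Delta\|g\|^2\le\sum_{uv\in E}|g_u^2-g_v^2|
\le\sqrt{\langle g,\Lambda g\rangle\cdot2\Delta\|g\|^2}.
\]
Hence
\[
\langle f,(I-P)f\rangle\ge\langle g,(I-P)g\rangle\ge\varphi\|g\|^2
\ge\varphi\bigl(\|f\|^2-2\Delta/K_0\bigr),
\]
and so $\|Pf\|^2\le\langle f,Pf\rangle\le
(1-\varphi)\|f\|^2+2\varphi\Delta/K_0$. Iterating this for every column
of $A$ gives
\begin{equation}\label{EQ:TRACE}
\tr(AP^{2h}A)\le n\Delta\bigl((1-\varphi)^h+2/K_0\bigr)\le n\Delta/b^2.
\end{equation}

A {\it spider} consists of a uniformly random node and $b$ independent
$h$-step random walks starting there, its {\it legs}. Take
$s=\lfloor n/(4b(h+1)^2)\rfloor$ independent spiders. A leg is {\it
private} if none of its $h+1$ positions is visited by another spider.
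Contracting the union of the private legs of each spider, and deleting
all other nodes, we get a minor with at most $s$ nodes.

Fix two spiders. Let $N$ be the number of pairs of legs, one from each,
whose last nodes are adjacent, and let $N'$ count those of these pairs
in which both legs are private. The last nodes of two different legs of
one spider have joint distribution $P^{2h}/n$. Therefore $\E N^2$ is a
sum of $b^4$ terms $\tr(MAM'A)/n^2$ with $M,M'\in\{I,P^{2h}\}$. In $b^2$
terms we have $M=M'=I$, and in all others the trace is at most
$\tr(AP^{2h}A)$. By \eqref{EQ:TRACE}, $\E N^2\le2b^2\Delta/n$.

A given pair of legs has adjacent last nodes with probability at least
$\alpha\Delta/n$. Given the two spiders, the remaining ones visit this
pair of legs with probability at most $2sb(h+1)^2/n\le1/2$. The two
spiders meet each other with probability at most $b^2(h+1)^2/n$. So
$\E N'\ge b^2\alpha\Delta/(4n)$ for large $\Delta$, and the probability
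that $N'>0$ is at least
\[
\frac{(\E N')^2}{\E N^2}\ge\frac{\alpha^2b^2\Delta}{32n}.
\]
Since $s-1\ge n/(8b(h+1)^2)$, the expected number of edges of the minor
is at least $s\Delta\alpha^2b/(512(h+1)^2)>s\Delta$, a contradiction.
\end{proof}

\subsection{Nodes of large degree}

Without a bound on the degrees, we have to allow a piece to be attached
to a few nodes, as the graphs $K_{d,n}$ show.

\begin{lemma}\label{LEM:PIECE}
For every $0<\eta<1$ there is a $K_1=K_1(\eta)$ such that the following
holds for all large $d$. Every $3d$-sparse graph $H$ with at least
$K_1d$ nodes has disjoint sets $Q$ and $Z$ of nodes such that
$d/\eta\le|Q|\le K_1d$, $|Z|\le7d$, and at most $\eta d|Q|$ edges join
$Q$ to nodes outside $Q\cup Z$.
\end{lemma}

\begin{proof}
Let $n=|V(H)|$ and $\alpha=\eta/18$. Take a sequence $3=L_0<L_1<\dots$
that depends only on $\eta$ and grows fast enough for the estimates
below. The degrees add up to at most $6dn$. So for some
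$i<\lceil6/\alpha\rceil$, with $L=L_i$ and $L'=L_{i+1}$, the degrees
that lie in $(Ld,L'd]$ add up to at most $\alpha dn$. Call the nodes
with these degrees {\it intermediate}; there are at most $\alpha n$ of
them. Let $V_0$ be the set of nodes of degree at most $Ld$, and $X$ the
set of nodes of degree more than $L'd$. Then $|X|\le6n/L'$. Put
$J=LK_0(\alpha/L)$ and $\ell=3J/\alpha$.

We build a graph $\Gamma$ on $X$, starting with no edges, and a set
$W\subseteq V_0$, starting with $\emptyset$. Suppose that some path in
$H[V_0\setminus W]$ with at most $\ell$ nodes has a neighbor $x\in X$,
and at least $\alpha d$ other neighbors in $X$ that are not adjacent to
$x$ in $\Gamma$. Then we join all these to $x$ in $\Gamma$, and add the
nodes of the path to $W$. We repeat this as long as possible.
Contracting each path into its node $x$ shows that $\Gamma$ is a minor
of $H$. So there are at most $3|X|/\alpha$ steps, and
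$|W|\le3\ell|X|/\alpha$. By the choice of $L'$, we may assume that
\begin{equation}\label{EQ:SMALL}
|W|\le\alpha n/L,\qquad |X|+|W|+|X|/(\alpha\eta)\le n/4.
\end{equation}

By repeated use of Lemma \ref{LEM:BOUNDED} with $\Delta=Ld$, we can
delete at most $\alpha dn$ edges from $H[V_0\setminus W]$ so that all
components have at most $Jd$ nodes. Deleting at most $\alpha dn$ more,
we can make every nonzero degree at least $\alpha d$. Call the resulting
components {\it parts}. Any two nodes of a part are connected by a path
with at most $\ell$ nodes, since every third node of a shortest path
contributes $\alpha d$ new neighbors. Summed over all parts, the number
of edges of $H$ that leave a part and do not end in $X$ is at most
$6\alpha dn$: the deleted edges contribute at most $4\alpha dn$, and the
intermediate nodes and $W$ at most $\alpha dn$ each.

Order $X$ so that every $x$ has at most $6d$ later neighbors in
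$\Gamma$, and let $Z(x)$ consist of $x$ and these neighbors. Put
$a=\lceil\alpha d\rceil$. A part is {\it free} if it has fewer than $a$
neighbors in $X$. Otherwise, its first $a$ neighbors in $X$ are its {\it
leaders}. If $x$ is a leader of a part, then every node $v$ of the part
has at most $3\alpha d$ neighbors in $X\setminus Z(x)$. Indeed, fewer
than $a$ of them precede $x$. The others are nonadjacent to $x$ in
$\Gamma$, so there are fewer than $\alpha d$ of them, as otherwise a
short path from $v$ to a neighbor of $x$ would extend $\Gamma$.

Now form disjoint groups of parts greedily. A group consists either of
free parts, in which case we assign to it $Z=\emptyset$, or of parts with
a common leader $x$, in which case we assign to it $Z=Z(x)$. Each group
has between $d/\eta$ and $d/\eta+Jd$ nodes. When no further group can be
formed, the remaining free parts have fewer than $d/\eta$ nodes in
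total, and the other remaining parts have at most
$|X|(d/\eta)/a\le|X|/(\alpha\eta)$. So by \eqref{EQ:SMALL}, the groups
cover at least $n/2$ nodes if $K_1$ is large enough. Summed over all
groups, at most $9\alpha dn$ edges leave a group and do not end in its
set $Z$. Hence some group $Q$ has at most $18\alpha d|Q|$ such edges.
\end{proof}

\section{Small minors of large treewidth}

In this section we prove Theorem \ref{THM:MINOR}. Fix $\eps$, and set
\[
M=40\cdot32^{\lceil3/\eps^2\rceil},\qquad\eta=\frac{\eps^3}{48M},\qquad
K_1=K_1(\eta),\qquad K=3K_1+13.
\]
Let $d$ be large, and suppose that $G=(V,E)$ has minimum degree $d$ and
is a counterexample. Then
\begin{itemize}
\item[$(*)$] every minor $H$ of $G$ with at most $Kd$ nodes has a set $F$
of at most $\eps^4d^2$ edges such that $H-F$ has a tree-decomposition in
which all bags have fewer than $(1-19\eps)d$ nodes.
\end{itemize}
All lemmas in this section are proved under this assumption.

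\subsection{Boundaries}

We begin with Mader's argument \cite{Ma}.

\begin{lemma}\label{LEM:MADER}
The graph $G$ is $3d$-sparse.
\end{lemma}

\begin{proof}
Otherwise, take a minimal minor with at least $3d$ times as many edges as
nodes. It has a node of degree between $1$ and $6d$, and each of its
edges lies in at least $3d$ triangles. The neighbors of this node induce
a graph $H$ with $n\le6d$ nodes and minimum degree at least $3d$. By
$(*)$, we get $3dn/2\le|E(H)|\le dn+\eps^4d^2$, which is impossible as
$n>3d$.
\end{proof}

We will cut $G$ at both nodes and edges. Consider $\Omega=V\cup E$ as a
bipartite graph in which each edge of $G$ is adjacent to its two ends.
For $A\subseteq\Omega$, write $A_V=A\cap V$ and $A_E=A\cap E$. The {\it
boundary} $N(A)$ is the set of elements outside $A$ that are adjacent to
an element of $A$, and $N[A]=A\cup N(A)$. Two sets $A$ and $B$ are {\it
apart} if $A\cap N[B]=\emptyset$; this relation is symmetric. We use two
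costs,
\[
c(A)=|A_V|+\frac{|A_E|}{\eps^2d}\qquad\text{and}\qquad
c'(A)=|A_V|+\frac{|A_E|}{\eps^3d}.
\]
So $c\le c'$, and the sets $F$ in $(*)$ have $c'$-cost at most $\eps d$.
The function $A\mapsto c(N(A))=c(N[A])-c(A)$ is submodular.

\begin{lemma}\label{LEM:CUT}
Let $U\subseteq\Omega$ satisfy $|U_V|\ge K_1d$ and $c(N(U))\le6d$. Then
$U$ has a subset $Q$ with $Md\le|Q_V|\le K_1d$ and $c'(N(Q))\le3d$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{LEM:PIECE} to $G[U_V]$, to get sets $Q_1$ and $Z$. Let
$B=Z\cup N(U)_V$, so that $|B|\le13d$. Let $H$ be the graph on
$Q_1\cup B$ formed by the edges in $U$ that have one end in $Q_1$ and the
other in $Q_1\cup B$. Take $F$ and a tree-decomposition of $H-F$ as in
$(*)$. Let $D$ be the set of edges of $G$ that have an end in $Q_1$ and
are not in $H-F$. An edge in $D$ belongs to $F$ or to $N(U)$, or it joins
$Q_1$ to $U_V\setminus(Q_1\cup Z)$. So
$|D|\le\eps^4d^2+6\eps^2d^2+\eta d|Q_1|$.

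Give each node of $B$ weight $1$, and give each node of $Q_1$ the
$c'$-cost of the edges of $D$ incident with it. Since $d\le\eta|Q_1|$,
the total weight is at most $md$, where $m=3\eta|Q_1|/(\eps^3d)\ge1$.

We use a standard marking procedure. We may assume that the
decomposition tree is rooted, and that each of its points has at most two
children. As long as possible, choose a lowest point $t$ such that the
nodes not yet discarded in the bags at and below $t$ weigh more than $d$;
mark $t$, and discard these nodes. This marks at most $m$ points. Mark
also the root and the lowest common ancestors of marked points. Now at
most $4m$ points are marked. Deleting them leaves at most $8m$ subtrees,
each adjacent to at most two marked points.

The nodes of $H$ that lie in no marked bag fall into classes, one for
each subtree. A class weighs at most $d$, since otherwise the top point
of its subtree would have been chosen before any of its ancestors. The
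neighbors of a class in $H-F$ lie in at most two marked bags. The marked
bags contain at most $4md\le|Q_1|/2$ nodes, so some class $A$ contains at
least $|Q_1|/(16m)=Md$ nodes of $Q_1$.

Let $Q$ consist of $A\cap Q_1$ and the edges of $H-F$ incident with it.
Then $Q\subseteq U$. The edges in $N(Q)$ and the nodes in $A\cap B$
together cost at most the weight of $A$, and $N(Q)$ has at most $2d$
other nodes.
\end{proof}

\subsection{Linked pairs}

Call $Q\subseteq\Omega$ {\it stable} if $c'(N(Q'))\ge c'(N(Q))-\eps d$
for every $Q'\subseteq Q$ with $|Q'_V|\ge|Q_V|/4$. We say that $(Y,Q)$ is
a {\it linked pair} if $Y,Q\subseteq\Omega$ are apart and
\begin{enumerate}
\item[(i)] $d\le|Y_V|\le(2K_1+3)d$ and $c(N(Y))\le4d$;
\item[(ii)] either $Q=\emptyset$, or $Q$ is stable, $4d\le|Q_V|\le K_1d$
and $c'(N(Q))\le3d$;
\item[(iii)] the graph $G-Y_V-Q_V$ contains at least $|N(Y)_V|-6\eps d$
disjoint paths from $N(Y)_V$ to $N(Q)_V$ (a path may be a single node).
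\end{enumerate}
The next lemma is the only place where the minimum degree is used in an
essential way.

\begin{lemma}\label{LEM:PAIR}
There is no linked pair.
\end{lemma}

\begin{proof}
Suppose that $(Y,Q)$ is one, and put $X=N(Y)_V$ and $Z=N(Q)_V$. We may
assume that each path in (iii) meets $X$ only in its first node and $Z$
only in its last node. Contract each path into its last node. This gives
a minor $H$ on $Y_V\cup Q_V\cup Z$, in which we keep the edges in $Q$
that have an end in $Q_V$, and the edges in $Y$ that join a node of $Y_V$
to $Y_V$ or to the first node of a path. Take $F$ and a
tree-decomposition of $H-F$ as in $(*)$.

We first find a set $A\subseteq V(H)$, whose set of outside neighbors in
$H-F$ we denote by $S$, such that
\begin{equation}\label{EQ:LEAF}
\eps d\le|A\cap Y_V|\le2\eps d,\qquad|A\cap Q_V|\le|Q_V|/2,\qquad
|S|<(1-19\eps)d.
\end{equation}
There is a bag whose deletion from $H-F$ leaves only components with at
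most $|Q_V|/2$ nodes of $Q_V$. These components can be merged into at
most three sets with the same property. One of them, say $B$, has at
least $\eps d$ nodes of $Y_V$. Root the decomposition at this bag. By
inserting subsets of existing bags, we may assume that every point of the
tree either is a leaf, or has two children with the same bag as its own,
or has one child whose bag has at most one node outside its own. Let
$A_t$ be the set of nodes of $B$ that occur below the point $t$ but not
in the bag of $t$. All outside neighbors of $A_t$ lie in the bag of $t$.
We have $A_t=\emptyset$ at the leaves and $A_t=B$ at the root. So a lowest
point $t$ with $|A_t\cap Y_V|\ge\eps d$ gives a set $A=A_t$ satisfying
\eqref{EQ:LEAF}.

The set $N(Y)_E\cup F$ has at most $(4\eps^2+\eps^4)d^2$ edges, so some
$y\in A\cap Y_V$ is incident with at most $9\eps d$ of them. All other
edges of $G$ at $y$ belong to $Y$, and end in $Y_V\cup X$. At most
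$6\eps d$ of them end in a node of $X$ that starts no path. So $y$ has at
least $(1-15\eps)d$ neighbors in $H-F$, all in $Y_V\cup Z$, and hence
\begin{equation}\label{EQ:DEGREE}
(1-15\eps)d\le2\eps d+|A\cap Z|+|S\cap(Y_V\cup Z)|.
\end{equation}

Next we show that
\begin{equation}\label{EQ:FORWARD}
|A\cap Z|\le|S\cap Q_V|+2\eps d.
\end{equation}
This is trivial if $Q=\emptyset$. Otherwise, let $Q'$ consist of the
nodes in $Q_V\setminus(A\cup S)$ and the edges of $Q\setminus F$ incident
with them. Then $|Q'_V|\ge|Q_V|/2-d\ge|Q_V|/4$. No edge of $Q'$ has an
end in $A$, and so
\[
N(Q')\subseteq(S\cap Q_V)\cup(Z\setminus A)\cup N(Q)_E\cup F.
\]
Thus $c'(N(Q'))\le|S\cap Q_V|+c'(N(Q))-|A\cap Z|+\eps d$, and
\eqref{EQ:FORWARD} follows from the stability of $Q$.

Together, \eqref{EQ:DEGREE} and \eqref{EQ:FORWARD} give
$|S|\ge(1-19\eps)d$, contradicting \eqref{EQ:LEAF}.
\end{proof}

\subsection{Routers}

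Our search for a linked pair will take an unbounded number of steps, so
we cannot afford an additive error in each step. The following notion
has only a multiplicative one. A {\it router} is a stable set $R$ with
$20d\le|R_V|\le K_1d$ and $c'(N(R))\le3d$, such that
\begin{equation}\label{EQ:ROUTER}
c'\bigl(N(R)\setminus N(R')\bigr)\le(1+\eps)\,c'\bigl(N(R')\cap R\bigr)
\end{equation}
for every $R'\subseteq R$ with $|R'_V|\ge|R_V|/4$.

\begin{lemma}\label{LEM:ROUTER}
Every $U\subseteq\Omega$ with $|U_V|\ge K_1d$ and $c(N(U))\le6d$ contains
a router.
\end{lemma}

\begin{proof}
Take $Q$ as in Lemma \ref{LEM:CUT}. As long as some $Q'\subseteq Q$ with
$|Q'_V|\ge|Q_V|/32$ satisfies $c'(N(Q'))<c'(N(Q))-\eps^2d$, replace $Q$ by
$Q'$. This happens at most $3/\eps^2$ times, so at the end
$|Q_V|\ge40d$.

Among the sets $R\subseteq Q$ with $|R_V|\ge|Q_V|/8$, choose one that
minimizes
\[
\Phi(R)=c'(N(R))+\eps\,c'(N(R)\cap Q).
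\]
Then $\Phi(R)\le\Phi(Q)=c'(N(Q))\le c'(N(R))+\eps^2d$. It follows that
$c'(N(R))\le c'(N(Q))\le3d$, and so $R$ is stable by the choice of $Q$.
Since $N(R)\subseteq Q\cup N(Q)$, it also follows that
\begin{equation}\label{EQ:CLOSE}
c'(N(R)\cap Q)\le\eps d,\qquad c'(N(Q)\setminus N(R))\le2\eps d.
\end{equation}

Suppose that $|R_V|<|Q_V|/2$, and let $Y=Q\setminus N[R]$. Then
$N(Y)\subseteq N(Q)\cup(N(R)\cap Q)$. By \eqref{EQ:CLOSE}, we have
$|Y_V|\ge d$ and $c(N(Y))\le4d$, and all but $2\eps d$ nodes of $N(Y)$
lie in $N(R)$. So $(Y,R)$ is a linked pair whose paths are single nodes,
contradicting Lemma \ref{LEM:PAIR}.

Thus $|R_V|\ge|Q_V|/2$. Every $R'\subseteq R$ with $|R'_V|\ge|R_V|/4$ is
therefore a competitor of $R$. As $N(R')\setminus N(R)=N(R')\cap R$, the
inequality $\Phi(R')\ge\Phi(R)$ implies \eqref{EQ:ROUTER}.
\end{proof}

A set $A$ {\it respects} a router $R$ if it either contains $R$ or is
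apart from it. A boundary that passes through a router can be pushed out
of it at little cost.

\begin{lemma}\label{LEM:PUSH}
Let $R$ be a router, let $A\subseteq\Omega$, and suppose that
$T=N(A)\cap R$ consists of at most $3d$ nodes and no edges. Then one of
the sets $A'=A\cup R$ and $A'=A\setminus N[R]$ satisfies
\[
N(A')\subseteq N(A)\cup N(R),\qquad c(N(A'))\le c(N(A))+\eps|T|.
\]
\end{lemma}

\begin{proof}
The set $R\setminus T$ is the union of $R_1=R\cap A$ and
$R_2=R\setminus N[A]$, and $N(R_i)\cap R\subseteq T$ for $i=1,2$. For
some $i$, the set $R_i$ contains at least a quarter of the nodes of $R$,
and then $c(N(R)\setminus N(R_i))\le(1+\eps)|T|$ by \eqref{EQ:ROUTER}. If
$i=1$, take $A'=A\cup R$, and note that $N(R_1)\subseteq N[A]$. If $i=2$,
take $A'=A\setminus N[R]$, and note that $N(R_2)\cap A=\emptyset$. In both
cases, $N(A')\subseteq(N(A)\setminus T)\cup(N(R)\setminus N(R_i))$.
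\end{proof}

\subsection{Uncrossing}

We now find a linked pair, by uncrossing minimum cuts between routers in
the manner of Gomory and Hu \cite{GH}.

\begin{proof}[Proof of Theorem \ref{THM:MINOR}]
We have $|V|>(2K_1+3)d$, since otherwise $(\Omega,\emptyset)$ would be a
linked pair.

Let $\RR$ be a family of routers that are pairwise apart. We say that $A$
respects $\RR$ if it respects each member. The sets respecting $\RR$ are
closed under union, intersection, and the operation
$A^*=\Omega\setminus N[A]$. The set $A^*$ contains exactly those members
that $A$ does not contain, and $N(A^*)\subseteq N(A)$.

Call $(\RR,Y)$ {\it tight} if $Y$ respects $\RR$, contains exactly one
member of $\RR$, satisfies $c(N(Y))\le3d$, and either $Y=\Omega$, or there
is a $Q\in\RR$ apart from $Y$ such that
\begin{equation}\label{EQ:TIGHT}
c(N(A))\ge c(N(Y))\quad\text{whenever $A\supseteq Y$ respects $\RR$ and is
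apart from $Q$.}
\end{equation}
By Lemma \ref{LEM:ROUTER} there is a router $R$, and $(\{R\},\Omega)$ is
tight. Choose a tight $(\RR,Y)$ with $|Y|$ as small as possible, and let
$P$ be the member of $\RR$ contained in $Y$.

\begin{claim}\label{CLAIM:SIZE}
$|Y_V|\le(2K_1+3)d$.
\end{claim}

Otherwise, $U=Y\setminus N[P]$ has at least $K_1d$ nodes, and
$N(U)\subseteq N(Y)\cup N(P)$. By Lemma \ref{LEM:ROUTER}, $U$ contains a
router $P'$. It is apart from all members of $\RR$, and $Y$ respects
$\RR'=\RR\cup\{P'\}$.

Among the sets that respect $\RR'$ and contain exactly one of $P$ and
$P'$, let $A$ minimize $c(N(A))$. Then $c(N(A))\le c(N(P))\le3d$, and
$A^*$ is also a minimizer. So if $Y\ne\Omega$, we may assume that $A$ is
apart from $Q$, and \eqref{EQ:TIGHT} gives $c(N(A\cup Y))\ge c(N(Y))$. If
$Y=\Omega$, this inequality is trivial. By submodularity,
$c(N(A\cap Y))\le c(N(A))$, and so $A\cap Y$ is a minimizer as well. Hence
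$(\RR',A\cap Y)$ is tight, where the role of $Q$ is played by that one of
$P$ and $P'$ which is not contained in $A$. This contradicts the choice of
$Y$, and proves Claim \ref{CLAIM:SIZE}.

\medskip

In particular, $Y\ne\Omega$, and we have a router $Q$ as in
\eqref{EQ:TIGHT}. Put $X=N(Y)_V$ and $Z=N(Q)_V$.

\begin{claim}\label{CLAIM:PATHS}
The graph $G-Y_V-Q_V$ contains at least $|X|-6\eps d$ disjoint paths from
$X$ to $Z$.
\end{claim}

Let $S$ be a smallest set of nodes of this graph meeting all its paths
from $X$ to $Z$. Then $|S|\le|X|\le3d$. Put $T=S\cup N(Y)_E\cup N(Q)_E$,
and let $A$ be the set of elements that can be reached from $Y$ in
$\Omega\setminus T$. Then $Y\subseteq A$ and $N(A)\subseteq T$. The set $A$
is apart from $Q$, since a shortest path from $Y$ to $N[Q]$ in
$\Omega\setminus T$ would give a path from $X$ to $Z$ in $G-Y_V-Q_V$
avoiding $S$. As $c(N(Q)_E)=\eps\,c'(N(Q)_E)\le3\eps d$, we have
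\[
c(N(A))\le|S|+c(N(Y)_E)+3\eps d.
\]

Now modify $A$ by applying Lemma \ref{LEM:PUSH} to the routers
$R\in\RR\setminus\{P,Q\}$, one after the other. Each of them is apart from
$Y$ and from the other members of $\RR$. So when we come to $R$, we still
have $N(A)\cap R\subseteq T\cap R=S\cap R$, and the lemma applies. For the
same reason, the modified set contains $Y$, is apart from $Q$, and
respects $R$ and the routers treated earlier. Since the routers are
disjoint, the cost of the boundary rises by at most $\eps|S|\le3\eps d$ in
total. The final set respects $\RR$, so \eqref{EQ:TIGHT} yields
\[
|X|+c(N(Y)_E)=c(N(Y))\le|S|+c(N(Y)_E)+6\eps d.
\]
By Menger's theorem, this proves Claim \ref{CLAIM:PATHS}.

\medskip

Since $Y$ contains a router and $Q$ is a router, the two claims show that
$(Y,Q)$ is a linked pair. This contradicts Lemma \ref{LEM:PAIR}.
\end{proof}

\section{Minimum degree}

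\begin{proof}[Proof of Theorem \ref{THM:MAIN}]
Choose $0<\eps'<1/100$ with $(1-21\eps')(1+\eps)\ge1$, and let $K\ge1$ be
given by Theorem \ref{THM:MINOR} for $\eps'$. Suppose that $G$ has minimum
degree $d>(1+\eps)k$, where $k$ is large, and let $H$ be the minor provided
by that theorem. Its number of nodes $n$ lies between $d/2$ and $Kd$.
Theorem \ref{THM:DENSE}, with $\gamma=\eps'^4/K^2$, gives a set $F$ of at
most $\eps'^4d^2$ edges such that
\[
\sigma(G)\ge\sigma(H)\ge\tw(H-F)-\gamma n\ge(1-21\eps')d>k.\qedhere
\]
\end{proof}

\begin{remark}
Some error term in Theorem \ref{THM:MAIN} is necessary: for $k\ge3$, the
join of $K_{k-3}$ and the icosahedron has $\sigma=k$ and minimum degree
$k+2$. Our proof gives no useful estimate of this term, and we do not know
whether every graph has a node of degree at most $\sigma(G)+2$. The exact
inequality $\chi(G)\le\sigma(G)+1$, which contains the Four Color Theorem,
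is not settled here either.
\end{remark}

\end{document}
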